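\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Cubic variance functions and sums of squares]{Cubic variance functions of Cauchy-Stieltjes families and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryc, Fakhfakh and M{\l}otkowski proved that $1+am+bm^2+cm^3$ is the variance function of a Cauchy-Stieltjes kernel family exactly when $(b+1)^3\ge 27c^2$. This note gives a short elementary proof. Sufficiency comes from a polynomial identity that exhibits a Gram matrix as a sum of squares. Necessity comes from evaluating one $L^2$ norm along a ray. Their other two main theorems, on operations and on generalized orthogonality, follow from the same Gram matrix. Neither free probability nor the theory of Pick functions is used.
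\end{abstract}

\maketitle

\section{Introduction and main results}

Cauchy-Stieltjes kernel (CSK) families are the analogs of natural exponential families in which $1/(1-\theta x)$ takes the place of $e^{\theta x}$. Their theory was developed in \cite{Bryc,BH,BI}. We work in the setting of Bryc, Fakhfakh and M{\l}otkowski \cite{BFM}, where the generating measure is standardized and has compact support. Variance functions are then real-analytic, and only their germs at $0$ matter.

\begin{definition}
Let $\V$ be real-analytic near $0$, with $\V(0)=1$, and put
\begin{equation}\label{f}
f(x,m)=\frac{\V(m)}{\V(m)+m(m-x)}=\sum_{n=0}^\infty P_n(x)m^n .
\end{equation}
Let $\nu$ be a compactly supported probability measure with mean $0$ and variance $1$. We call $\V$ the \emph{variance function of the CSK family generated by $\nu$} if $f(x,m)\nu(dx)$ is a probability measure for all real $m$ near $0$. We write $\V\in\cV$ if such a $\nu$ exists, and $\V\in\cV_\infty$ if $m\mapsto\V(\lambda m)$ belongs to $\cV$ for each $\lambda\in\RR$.
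\end{definition}

The quadratic members of $\cV$ were found in \cite{Bryc,BI}. Our main purpose is to give a simple proof of the cubic classification.

\begin{theorem}[{\cite[Theorem 1.2]{BFM}}]\label{T:cubic}
For $\V(m)=1+am+bm^2+cm^3$ with real $a,b,c$,
\[
\V\in\cV\iff (b+1)^3\ge 27c^2,\qquad\qquad \V\in\cV_\infty\iff b^3\ge 27c^2 .
\]
\end{theorem}
This is proved in Section \ref{S:cubic}.

In \cite{BFM} the measure $\nu$ is built from free multiplicative powers of the Marchenko-Pastur law, free additive convolution and the free L\'evy-Khinchin formula. Necessity is reduced to a result of Chistyakov and G\"otze \cite[Corollary 2.5]{CG}, which rests on their topological description of the finitely supported sequences of free cumulants. (They credit the cubic case also to an oral communication of Lehner.) Later M{\l}otkowski \cite{M} showed that reality of certain critical values suffices for a rational function to be an $R$-transform, and that the condition is sharp for cubic polynomials. His argument continues an inverse function to the upper half-plane and applies the integral representation of Pick functions. The results of \cite{CG,M} concern an auxiliary measure, from which one still has to pass to $\nu$.

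We work with $\nu$ directly and invert no transform. For cubic $\V$, the Gram matrix of $P_1,P_2,\dots$ has to be the coefficient matrix of $1/D$, where $D=1-(b+1)uv-c\,uv(u+v)$. Writing $c=\gamma^3$ with $\gamma$ real, and multiplying out, we find
\begin{equation}\label{key}
D=(1-\gamma^2uv)^2-uv\Big[\gamma^2(1+\gamma u)(1+\gamma v)+(b+1-3\gamma^2)\Big].
\end{equation}
When $b+1\ge3\gamma^2$, the geometric series turns \eqref{key} into an expansion of $1/D$ as a sum of terms $h(u)h(v)$, and Hamburger's theorem supplies $\nu$. When $b+1<3\gamma^2$, the same Gram matrix forces a squared norm to be negative.

The Gram matrix itself is not new. For a measure $\nu$ that is known to exist, an equivalent formula was obtained by Fakhfakh \cite[proof of Theorem 3.2]{F}. Integrating a product of two generating functions is also the basis of the multiplicative renormalization method of Asai, Kubo and Kuo, see \cite{BD}. Gessel and Xin \cite{GX} used the denominator $1-3uv-u^2v-uv^2$, which is $D$ for $b=2$, $c=1$, to evaluate Hankel determinants. What we add is the use of this matrix to decide whether $\nu$ exists, and in particular identity \eqref{key}.

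The method also gives the other two main results of \cite{BFM}. Neither is needed for Theorem~\ref{T:cubic}.

\begin{theorem}[{\cite[Theorem 1.1]{BFM}}]\label{T:op}
Let $\V\in\cV$ and $\V_1,\V_2\in\cV_\infty$. For all $a\in\RR$ and $c\ge1$,
\begin{enumerate}
\item[(i)] $\V(m/c)\in\cV$;
\item[(ii)] $\V(m)+am\in\cV$ and $\V_1(m)+am\in\cV_\infty$;
\item[(iii)] $\V_1+\V_2-1$ and $c\V_1-c+1$ belong to $\cV_\infty$;
\item[(iv)] $\V_1(m)-m^2\in\cV$;
\item[(v)] $\V(m)+m^2\in\cV_\infty$.
\end{enumerate}
\end{theorem}
This is proved in Section \ref{S:op}.

\begin{theorem}[{\cite[Theorem 1.3]{BFM}}]\label{T:orth}
Let $\V\in\cV$ have generating measure $\nu$, and let $d\ge1$ be an integer. With $P_n$ as in \eqref{f}, these three conditions are equivalent:
\begin{enumerate}
\item[(i)] $\V$ is a polynomial and $\deg\V\le d+1$.
\item[(ii)] $P_0=1$, $P_1=x$, and for some constants $\beta_1,\dots,\beta_{d+1}$,
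\[
xP_n=P_{n+1}+\sum_{k=1}^{\min(n,d+1)}\beta_kP_{n+1-k}+\delta_{n,1},\qquad n\ge1 .
\]
\item[(iii)] The $P_n$ are $(\nu;d)$-orthogonal. That is, $\int P_n\,d\nu=0$ for $n\ge1$, and $\int P_nP_k\,d\nu=0$ whenever $k\ge1$ and $n\ge2+(k-1)d$.
\end{enumerate}
\end{theorem}
The Kronecker term $\delta_{n,1}$ is missing from the statement in the arXiv version of \cite{BFM}. It is forced by $\int x^2d\nu=1$, and it is present in Corollary 3.1 of that paper.

Section \ref{S:pos} gives a positivity criterion for membership in $\cV$ and derives Theorems \ref{T:cubic} and \ref{T:op} from it. Theorem \ref{T:orth} is proved in Section \ref{S:orth}. Section \ref{S:add} treats polynomials of higher degree and comments on the link with free probability.

\section{Variance functions and positive series}\label{S:pos}

\subsection{Notation and classical facts}
We use Hamburger's theorem in the following form \cite[Theorem 3.8]{S}: \emph{a linear functional $L$ on $\RR[x]$ with $L(1)=1$ and $L(p^2)\ge0$ for all $p$ is integration against a probability measure on $\RR$.}

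Call a real formal power series $A=\sum_{i,j\ge0}A_{ij}u^iv^j$ \emph{positive}, and write $A\succeq0$, if all the matrices $(A_{ij})_{0\le i,j\le n}$ are symmetric and positive semidefinite. Positivity is preserved by nonnegative linear combinations, by coefficientwise limits, and by the substitution $(u,v)\mapsto(\lambda u,\lambda v)$ with real $\lambda$.

A series is positive if and only if, for each $n$, it agrees modulo $u^{n+1}$ and $v^{n+1}$ with a finite sum of terms $h(u)h(v)$, where $h$ is a real polynomial. So products of positive series are positive, which is a form of Schur's product theorem. In particular, if $A(0,0)=1$ and $N(0,0)=0$, then
\begin{equation}\label{geom}
\frac1A\succeq0\ \text{ and }\ N\succeq0\quad\Longrightarrow\quad\frac1{A-N}=\sum_{k=0}^\infty\frac{N^k}{A^{k+1}}\succeq0 .
\end{equation}

\subsection{A criterion for variance functions}
Let $\V$ be any function that is real-analytic near $0$, with $\V(0)=1$. Put $W(m)=\V(m)+m^2=\sum_{k\ge0}b_km^k$ and
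\begin{equation}\label{D}
D(u,v)=\frac{vW(u)-uW(v)}{v-u}=1-\sum_{i,j\ge1}b_{i+j}u^iv^j .
\end{equation}
By \eqref{f} we have $P_0=1$, and $g_m=(f(x,m)-1)/m=\sum_{n\ge0}P_{n+1}(x)m^n$ satisfies
\begin{equation}\label{g}
(W(m)-mx)\,g_m=x-m .
\end{equation}
Comparing the coefficients of $m^n$ gives
\begin{equation}\label{rec}
xP_n=P_{n+1}+\sum_{k=1}^nb_kP_{n+1-k}+\delta_{n,1},\qquad n\ge0 .
\end{equation}
Thus $P_n$ is monic of degree $n$, and $P_1=x$. Define a linear functional $L$ on $\RR[x]$ by
\[
L(1)=1,\qquad L(P_n)=0\quad(n\ge1),
\]
and let it act on power series coefficient by coefficient.

\begin{lemma}\label{L:gram}
As formal power series,
\begin{equation}\label{gram}
L(g_ug_v)=\sum_{i,j\ge0}L(P_{i+1}P_{j+1})u^iv^j=\frac1{D(u,v)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $L(g_m)=0$ and $L(x)=0$, applying $L$ to \eqref{g} gives $L(xg_m)=1$. Next, multiply $(v-u)D=v(W(u)-ux)-u(W(v)-vx)$ by $g_ug_v$. By \eqref{g},
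\[
(v-u)D\,g_ug_v=v(x-u)g_v-u(x-v)g_u ,
\]
and $L$ maps the right-hand side to $v-u$.
\end{proof}

\begin{proposition}\label{P:crit}
$\V\in\cV$ if and only if $1/D\succeq0$. In that case $L$ is integration against the generating measure.
\end{proposition}

\begin{proof}
Let $\nu$ be a compactly supported probability measure. For $x$ in its support and $m$ in a small complex disk about $0$, the function $f(x,m)$ is bounded, analytic in $m$, and positive when $m$ is real. By Cauchy's estimates, \eqref{f} converges absolutely and uniformly for $m$ in a smaller disk, so we may integrate term by term. Hence $f(x,m)\nu(dx)$ is a probability measure for all small real $m$ exactly when $\nu$ represents $L$.

By Lemma \ref{L:gram}, the matrix $(L(P_iP_j))_{i,j\ge0}$ is block diagonal, its blocks being $1$ and the coefficient matrix of $1/D$. So $1/D\succeq0$ if and only if $L(p^2)\ge0$ for all $p$. This proves necessity. Conversely, if $1/D\succeq0$, then Hamburger's theorem gives a probability measure $\nu$ representing $L$. Its mean is $L(P_1)=0$ and its variance is $L(P_1^2)=1$.

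To see that $\nu$ has compact support, choose $R\ge1$ with $C=1+\sum_{k\ge0}|b_k|R^{1-k}<\infty$, and put $\|\sum c_nP_n\|=\sum|c_n|R^n$. By \eqref{rec}, $\|xp\|\le C\|p\|$ for every polynomial $p$. Thus $\int x^{2n}d\nu\le\|x^{2n}\|\le C^{2n}$ for all $n$, and $\nu$ is carried by $[-C,C]$.
\end{proof}

\subsection{Proof of Theorem \ref{T:cubic}}\label{S:cubic}
Necessity will come from the next lemma.

\begin{lemma}\label{L:ray}
Let $\V\in\cV$ be a polynomial and let $\zeta\in\CC\setminus\RR$. If the real polynomial $q(t)=D(t\zeta,t\bar\zeta)$ is positive on $[0,\infty)$, then $q\le1$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $m=t\zeta$ with $t\ge0$. Then $W(m)-mx\ne0$ for all real $x$. Indeed, this is clear for $t=0$. For $t>0$, the equation $W(m)=mx$ and its conjugate would give $D(m,\bar m)=0$ by \eqref{D}. Since the generating measure $\nu$ has compact support, it follows that
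\[
I(t)=\int\left|\frac{x-t\zeta}{W(t\zeta)-t\zeta x}-x\right|^2\nu(dx)
\]
is real-analytic on $[0,\infty)$. For small $t$ the integrand is $(g_{t\zeta}-g_0)(g_{t\bar\zeta}-g_0)$. Integrating term by term, and using \eqref{gram} together with $D(u,0)=D(0,v)=1$, we obtain
\[
I(t)=\frac1{q(t)}-1 .
\]
Both sides are real-analytic on $[0,\infty)$, so they agree there. As $I\ge0$, we get $q\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cubic}]
Here $D=1-(b+1)uv-c\,uv(u+v)$. With $c=\gamma^3$, the inequality $(b+1)^3\ge27c^2$ reads $b+1\ge3\gamma^2$.

Suppose that it holds. By \eqref{key}, $D=A-N$ with
\[
A=(1-\gamma^2uv)^2,\qquad N=\gamma^2\,u(1+\gamma u)\,v(1+\gamma v)+(b+1-3\gamma^2)\,uv .
\]
Both $N$ and $1/A=\sum_k(k+1)\gamma^{2k}u^kv^k$ are positive series. So $1/D\succeq0$ by \eqref{geom}, and $\V\in\cV$ by Proposition \ref{P:crit}.

Suppose that $b+1<3\gamma^2$. Choose a non-real $\zeta$ on the unit circle, close to $1$ or to $-1$, so that the real number $\sigma$ given by $\sigma^3=-c\operatorname{Re}\zeta$ satisfies $\sigma\ge0$ and $b+1<3\sigma^2$. Then
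\[
D(t\zeta,t\bar\zeta)=1-(b+1)t^2+2\sigma^3t^3=(1-\sigma t)^2(1+2\sigma t)+(3\sigma^2-b-1)t^2
\]
is positive and unbounded on $[0,\infty)$. By Lemma \ref{L:ray}, $\V\notin\cV$.

Finally, apply the first equivalence to $\V(\lambda m)$. For $\lambda=0$ this function is in $\cV$. For $\lambda\ne0$ it is in $\cV$ if and only if $(b+\lambda^{-2})^3\ge27c^2$. The last inequality holds for all $\lambda\neq0$ exactly when $b^3\ge27c^2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:op}}\label{S:op}
For any $\V$ that is real-analytic near $0$ with $\V(0)=1$, put
\[
E(u,v)=D(u,v)+uv=\frac{v\V(u)-u\V(v)}{v-u}.
\]
The series \eqref{D} that belongs to $\V(\lambda m)$ is $E(\lambda u,\lambda v)-uv$. After rescaling $u$ and $v$, Proposition \ref{P:crit} therefore says that, for $\lambda\ne0$,
\begin{equation}\label{scale}
\V(\lambda m)\in\cV\iff\frac1{E-\lambda^{-2}uv}\succeq0 .
\end{equation}
Since $E-c^2uv=D-(c^2-1)uv$, part (i) follows from \eqref{geom} and \eqref{scale}. We also get
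\begin{equation}\label{infty}
\V\in\cV_\infty\iff 1/E\succeq0 .
\end{equation}
For one direction let $\lambda\to\infty$ in \eqref{scale}. For the other use \eqref{geom}, and recall that the constant $1$, which corresponds to $\lambda=0$, is in $\cV$.

Adding $am$ to $\V$ changes neither $D$ nor $E$, which proves (ii). The series $E$ of $\V(m)+m^2$ is the series $D$ of $\V$, so (iv) and (v) follow by comparing \eqref{infty} with Proposition \ref{P:crit}.

For (iii), let $E_j$ belong to $\V_j$ and put $N_j=1/E_j-1$. Since $E_j(u,0)=E_j(0,v)=1$, the matrix of $N_j$ is that of $1/E_j$ with the initial row and column replaced by zeros. Thus $N_j\succeq0$ and $N_j(0,0)=0$. By \eqref{geom} with $A=1$, the series
\[
\frac1{E_1+E_2-1}=\frac1{E_1}\cdot\frac1{E_2}\cdot\frac1{1-N_1N_2},\qquad
\frac1{cE_1-c+1}=\frac1{E_1}\cdot\frac1{1-(c-1)N_1}
\]
are products of positive series. Now (iii) follows from \eqref{infty}. \qed

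\section{Variance functions and generalized orthogonality}\label{S:orth}

Generalized orthogonality is a statement about which monomials occur in $1/D$.

\subsection{Proof of Theorem \ref{T:orth}}
As $d+1\ge2$, condition (i) says that $b_k=0$ for $k\ge d+2$. By \eqref{rec} and the linear independence of the $P_n$, this is equivalent to (ii).

By Proposition \ref{P:crit} and Lemma \ref{L:gram}, for $n,k\ge1$ we have $\int P_n\,d\nu=0$, and $\int P_nP_k\,d\nu$ is the coefficient of $u^{n-1}v^{k-1}$ in
\[
\frac1D=\sum_{l=0}^\infty\Big(\sum_{i,j\ge1}b_{i+j}u^iv^j\Big)^l .
\]
Under (i), every monomial $u^iv^j$ occurring in the inner sum has $i\le d\le dj$. The inequality $i\le dj$ is preserved when monomials are multiplied. So $\int P_nP_k\,d\nu=0$ for $n-1>d(k-1)$, which is (iii). Conversely, the terms linear in $v$ show that $\int P_nP_2\,d\nu=b_n$ for $n\ge2$. Hence the case $k=2$ of (iii) implies (i). \qed

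\section{Additional results and comments}\label{S:add}

\subsection{Polynomials of higher degree}
Both halves of the cubic argument have counterparts in every degree. The sufficient condition below is an explicit form, for polynomials, of the perturbation results in \cite{BV} and \cite[Corollary 2.4]{CG}.

\begin{proposition}\label{P:high}
Let $\V(m)+m^2=1+b_1m+\dots+b_nm^n$ be a real polynomial of degree $n\ge3$. If
\begin{equation}\label{dom}
b_2r^2\ge1+\sum_{k=3}^n(k-1)|b_k|r^k\quad\text{for some }r>0,
\end{equation}
then $\V\in\cV$. When $b_3,\dots,b_n\le0$, condition \eqref{dom} is also necessary.
\end{proposition}

\begin{proof}
Write $D(ru,rv)=(1-uv)(1-uvH)$, where
\[
H=\frac{b_2r^2-1}{1-uv}+\sum_{k=3}^nb_kr^k\sum_{\substack{i,j\ge0\\ i+j=k-2}}\frac{u^iv^j}{1-uv}.
\]
The matrix of $u^iv^j/(1-uv)$ has entries $0$ and $1$, with at most one $1$ in each row and column, so its operator norm is at most $1$. Thus the matrix of $H$ is $b_2r^2-1$ times the identity, plus a symmetric matrix of norm at most $\sum_{k\ge3}(k-1)|b_k|r^k$. Under \eqref{dom} we get $H\succeq0$. Then $1/D\succeq0$ by \eqref{geom}, and $\V\in\cV$.

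Now let $b_3,\dots,b_n\le0$ and suppose that \eqref{dom} fails. Then $D(t,t)=1-\sum_{k\ge2}(k-1)b_kt^k$ has degree $n$ and is positive on $[0,\infty)$, so it is at least $\delta(1+t)^n$ there for some $\delta>0$. For non-real $\zeta$ close enough to $1$, the coefficients of $D(t\zeta,t\bar\zeta)$ differ from those of $D(t,t)$ by less than $\delta/2$. Hence $D(t\zeta,t\bar\zeta)\ge\frac\delta2(1+t)^n$ for $t\ge0$, and $\V\notin\cV$ by Lemma \ref{L:ray}.
\end{proof}

For example, if $a<0$, then $1+am^4\in\cV$ if and only if $r^2\ge1+3|a|r^4$ for some $r>0$, that is, $a\ge-1/12$. This agrees with the bound that \cite[Section 4.3]{BFM} deduces from \cite{CG}.

\subsection{Relation to free probability}

\begin{remark}
By \cite[Proposition 2.2]{BFM}, the functions $\V-1$ with $\V\in\cV_\infty$ are exactly the $R$-transforms of compactly supported probability measures. Under this correspondence, the two factorizations at the end of Section \ref{S:op} reprove, for such measures, the existence of free additive convolution \cite{V} and of its powers of order $c\ge1$ \cite{NS}.
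\end{remark}

\begin{remark}
By \eqref{D}, $\operatorname{Im}(W(m)/m)=D(m,\bar m)\operatorname{Im}(1/m)$. In the variable $z=1/m$, and up to conjugation, the ray used in Section \ref{S:cubic} is therefore a curve from $0$ to $\infty$ of the kind excluded by \cite[Theorem 2.2]{CG}. The obstruction is thus the one found by Chistyakov and G\"otze. Lemma \ref{L:ray} obtains it directly from the nonnegativity of a squared norm.
\end{remark}

\end{document}
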